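\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\setenumerate[1]{label=(\alph*)}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[thm]{Notation}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Cp}{\mathbb{C}_p}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator*{\Res}{Res}

\title[A short proof of Sprang's theorem]{A short proof of Sprang's linear independence theorem for $p$-adic $L$-values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Sprang's $p$-adic analogue of the Ball--Rivoal theorem, for every prime $p$, every Dirichlet character $\chi$ and every number field $K$. We show that $1$ and the values $L_p(i,\chi\omega^{1-i})$, $2\leq i\leq s$, span a $K$-vector space of dimension at least $\frac{(1-\epsilon)\log s}{[K:\QQ](1+\log 2)}$ for large $s$. This is twice the original bound. The proof needs neither Nesterenko's criterion nor a lower bound for any individual linear form. Their place is taken by a telescoping sum and Cramer's rule.
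\end{abstract}

\maketitle

\section{Introduction}

Ap\'ery proved that $\zeta(3)$ is irrational \cite{apery}. Two decades later, Rivoal and Ball showed that the odd zeta values span an infinite-dimensional vector space over $\QQ$.

\begin{thm*}[{Rivoal, Ball--Rivoal, \cite{rivoal,ball_rivoal}}]
Let $\epsilon>0$. Every sufficiently large odd integer $s$ satisfies
\[
\dim_\QQ\bigl(\QQ+\zeta(3)\QQ+\zeta(5)\QQ+\dots+\zeta(s)\QQ\bigr)\geq\frac{(1-\epsilon)\log s}{1+\log 2}.
\]
\end{thm*}

For the $p$-adic side, fix a prime $p$, a Dirichlet character $\chi$ with values in $\Cp$, and a number field $K\subseteq\Cp$. We denote the Teichm\"uller character by $\omega$ and the Kubota--Leopoldt $L$-function by $L_p$. After the irrationality results of Calegari \cite{calegari} and Beukers \cite{beukers}, and the work of Bel on $p$-adic Hurwitz zeta values \cite{bel}, Sprang obtained the following counterpart of the above theorem.

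\begin{thm*}[{Sprang, \cite[Thm.~1.1]{sprang}}]
Let $\epsilon>0$. Every sufficiently large integer $s$ satisfies
\[
\dim_K\Bigl(K+\sum_{i=2}^sL_p(i,\chi\omega^{1-i})K\Bigr)\geq\frac{(1-\epsilon)\log s}{2[K:\QQ](1+\log 2)}.
\]
\end{thm*}

Sprang proves and applies a $p$-adic version of Nesterenko's criterion over number fields. This criterion requires a lower bound for each linear form. He therefore computes their exact valuations, using wavelet expansions, the theorems of Kummer and Lucas, and the non-vanishing of generalized Bernoulli numbers.

For $\chi=1$ and $K=\QQ$, Lai \cite{lai} has replaced the factor $\frac{1-\epsilon}{2}$ by $1.009$, and by $1.119$ with computer assistance. He also records that Sprang had removed the factor $\frac12$ in unpublished work. Lai's proof again rests on Nesterenko's criterion and a delicate non-vanishing argument. Lai and Sprang \cite{lai_sprang} avoid lower bounds by means of auxiliary primes, but their result counts irrational values and does not bound a dimension. According to \cite{hodge}, Davidson has recently announced the algebraic independence of Kubota--Leopoldt values at odd integers greater than one. We do not rely on any of these results.

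Our purpose is to give a short and elementary proof of Sprang's theorem, in the following form.

\begin{thm}\label{thm_main}
Let $\epsilon>0$. Every sufficiently large integer $s$ satisfies
\[
\dim_K\Bigl(K+\sum_{i=2}^sL_p(i,\chi\omega^{1-i})K\Bigr)\geq\frac{(1-\epsilon)\log s}{[K:\QQ](1+\log 2)}.
\]
\end{thm}

The field $K$ need not contain the values of $\chi$. The proof in \cite{sprang} starts by adjoining them, which may increase $[K:\QQ]$. We work over $\QQ$ throughout and do not need this step.

The same argument covers the $p$-adic Hurwitz zeta function; compare \cite[Thm.~1.2]{sprang}. Here $\omega$ is extended multiplicatively to $\QQ_p^\times$ by $\omega(p)=p$.

\begin{thm}\label{thm_Hurwitz}
Let $y\in\QQ$ with $|y|_p\geq p$, and $|y|_2\geq4$ if $p=2$. Suppose that $\omega(y)\in K$, and let $\epsilon>0$. Every sufficiently large integer $s$ satisfies
\[
\dim_K\Bigl(K+\sum_{i=2}^s\zeta_p(i,y)K\Bigr)\geq\frac{(1-\epsilon)\log s}{[K:\QQ](1+\log 2)}.
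\]
\end{thm}

Let us describe the method. From \cite{sprang} we take the idea of producing linear forms as Volkenborn integrals $I(R)$ of rational functions $R$, and of using multiple zeros of $R$ to control the denominator of the constant term. Our $R$ is a plain variant of the functions in \cite{FSZ,sprang}, and its estimates are of the standard kind going back to \cite{ball_rivoal}.

The simplification lies in the non-vanishing step. Instead of the single number $I(R)$, we consider the numbers $I(x^jR)$ for $0\leq j<2s$. By Hermite interpolation, some linear combination of the functions $x^jR$ is a difference $G(x+D)-G(x)$ whose integral telescopes to $1$. The coefficients of this combination need not be estimated, thanks to the following criterion.

\begin{thm}\label{thm_criterion}
Let $\xi_1,\dots,\xi_q\in\Cp$, one of them equal to $1$, and let $\tau_\infty,\tau_p>0$. Suppose that for every large $n$ we have finitely many numbers $\Lambda_{n,j}=\sum_{i=1}^q\lambda_{n,j,i}\,\xi_i$, with $\lambda_{n,j,i}\in\ZZ$, such that
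\begin{enumerate}
\item $\max_{i,j}|\lambda_{n,j,i}|\leq e^{n(\tau_\infty+o(1))}$ as $n\to\infty$,
\item $\max_j|\Lambda_{n,j}|_p\leq e^{-n(\tau_p+o(1))}$ as $n\to\infty$,
\item $1\in\sum_j\Lambda_{n,j}\QQ$ for every large $n$.
\end{enumerate}
Then $\dim_\QQ(\xi_1\QQ+\dots+\xi_q\QQ)\geq\tau_p/\tau_\infty$.
\end{thm}

This is the $p$-adic analogue of Fischler's refinement of Siegel's criterion \cite[\S2.2]{fischler}. Fischler verifies his version of (c) by a generalization of Shidlovsky's lemma. Closer to our argument, Jia Li \cite[Lemma~4.2]{li} verifies it for real Hurwitz zeta values of fixed weight by showing that a certain difference equation has no rational solution. Difference operators also underlie the work of Kawashima and Po\"els \cite{KP1,KP2}, who prove the non-vanishing of full determinants of Pad\'e approximants for $p$-adic Hurwitz zeta values.

Section~\ref{sec_int} contains two facts on Volkenborn integration. The linear forms are defined in Section~\ref{sec_forms}, and their denominators are cleared in Section~\ref{sec_arith}. Conditions (a) and (b) are checked in Section~\ref{sec_size}, and condition (c) in Section~\ref{sec_nonvan}. The last three sections prove the three theorems. Apart from textbook algebra and Cauchy's estimate, we use only the limit formula \eqref{eq_KL} for $L_p$ and the prime number theorem, in the form $d_n:=\lcm(1,\dots,n)=e^{n+o(n)}$.

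\section{Volkenborn integration and telescoping sums}\label{sec_int}

We use only a few properties of $\chi$, so we begin by listing them.

\begin{notation}\label{not_psi}
Let $m$ be a positive multiple of $p$. Let $\psi\colon\ZZ\to\Cp$ be an $m$-periodic function such that $|\psi(a)|_p\leq1$ for all $a$, $\psi(a)=0$ for $p\mid a$, and $\psi(a_0)=1$ for some integer $a_0$. For $f\in\QQ(x)$ without poles at positive integers, put
\[
S_M(f):=\frac1M\sum_{a=1}^M\psi(a)f(a),\qquad I(f):=\lim_{N\to\infty}S_{mp^N}(f),
\]
whenever the limit exists in $\Cp$. We assume that $\theta_i:=I(x^{-i})$ exists for all $i\geq1$.
\end{notation}

Thus $I$ is a Volkenborn integral twisted by $\psi$. For Theorem~\ref{thm_main}, let $d$ be the conductor of $\chi$, and take $m=dp$, $a_0=1$ and $\psi(a)=\chi(a)$ for $p\nmid a$. Write $\langle a\rangle=a/\omega(a)$. For $\eta=\chi\omega^{-i}$ and an integer $z\geq2$, the limit formula of Kubota and Leopoldt \cite{KL} reads
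\begin{equation}\label{eq_KL}
L_p(z,\eta)=\frac1{z-1}\lim_{N\to\infty}\frac1{mp^N}\sum_{\substack{1\leq a\leq mp^N\\ p\nmid a}}\eta(a)\langle a\rangle^{1-z};
\end{equation}
see also \cite[Def.~11.2.5 and Prop.~11.3.8]{cohen}. For $z=i+1$ the summand is $\chi(a)a^{-i}$. Hence $\theta_i$ exists in this case, and
\begin{equation}\label{eq_theta}
\theta_i=i\,L_p(i+1,\chi\omega^{-i}),\qquad i\geq1.
\end{equation}

The following two properties of $I$ are classical.

\begin{lem}\label{lem_tel}
Let $f\in\QQ(x)$ have no poles at positive integers, and let $h\geq0$ be a multiple of $m$. Then $I\bigl(f(x+h)-f(x)\bigr)$ exists and equals $\sum_{a=1}^h\psi(a)f'(a)$.
\end{lem}

\begin{proof}
Both $h$ and $M=mp^N$ are periods of $\psi$, so
\[
\sum_{a=1}^M\psi(a)\bigl(f(a+h)-f(a)\bigr)=\sum_{a=1}^h\psi(a)\bigl(f(a+M)-f(a)\bigr).
\]
Divide by $M$, which tends to $0$ $p$-adically as $N\to\infty$.
\end{proof}

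\begin{lem}\label{lem_bound}
Let $f=P/Q$, where $P,Q\in\ZZ[x]$ and $p\nmid Q(a)$ for all integers $a$ prime to $p$. If $I(f)$ exists, then $|I(f)|_p\leq m$.
\end{lem}

\begin{proof}
Let $M=mp^N$. For $p\nmid a$ and $b\in\ZZ$, we have $f(a)\in\Zp$ and $f(a+bM)-f(a)\in M\Zp$. Hence $|S_m(f)|_p\leq m$, and
\[
S_{pM}(f)-S_M(f)=\frac1{pM}\sum_{a=1}^M\sum_{b=0}^{p-1}\psi(a)\bigl(f(a+bM)-f(a)\bigr)
\]
has norm at most $p\leq m$. The ultrametric inequality gives the claim.
\end{proof}

\section{\texorpdfstring{A family of linear forms in $p$-adic $L$-values}{A family of linear forms in p-adic L-values}}\label{sec_forms}

\begin{notation}\label{not_R}
Fix an integer $l\geq1$, put $D:=mp^l$, and fix an integer $s>2D$. For $n\geq s+2$, define
\[
A(x):=\prod_{k=0}^n(x+kD),\qquad W(x):=\frac{n!\,D^n}{A(x)},\qquad Z(x):=\frac1{n!^D}\prod_{b=0}^{nD}(x+b),
\]
and
\[
R_j(x):=x^jZ(x)^2W(x)^s,\qquad 0\leq j<2s.
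\]
\end{notation}

The degree of $R_j$ is $j+2-s-n(s-2D)\leq s+1-n<0$. Since $A$ divides $Z$, the poles of $R_j$ have order at most $s-2$. So we can write
\[
R_j(x)=\sum_{k=0}^n\sum_{i=1}^{s-2}\frac{r_{i,k}}{(x+kD)^i}
\]
with rational numbers $r_{i,k}$, which also depend on $n$ and $j$. Lemma~\ref{lem_tel} gives
\[
I\bigl((x+kD)^{-i}\bigr)=\theta_i-i\sum_{a=1}^{kD}\psi(a)a^{-i-1}.
\]
Therefore $I(R_j)$ exists, and
\begin{equation}\label{eq_form}
I(R_j)=\sum_{k=0}^n\Bigl(\sum_{i=1}^{s-2}r_{i,k}\,\theta_i-\sum_{a=1}^{kD}c_{a,k}\,\psi(a)\Bigr),
\qquad c_{a,k}:=\sum_{i=1}^{s-2}\frac{i\,r_{i,k}}{a^{i+1}}.
\end{equation}
By periodicity, this is a linear form with rational coefficients in the numbers
\begin{equation}\label{eq_numbers}
\theta_1,\dots,\theta_{s-2},\ \psi(1),\dots,\psi(m),
\end{equation}
which do not depend on $n$ and include $1$.

Near $u=0$ we have $(u-a)^{-2}=\sum_{i\geq1}i\,a^{-i-1}u^{i-1}$. Thus both kinds of coefficients are residues:
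\begin{equation}\label{eq_res}
r_{i,k}=\Res_{u=0}\,u^{i-1}R_j(u-kD),\qquad c_{a,k}=\Res_{u=0}\frac{R_j(u-kD)}{(u-a)^2}.
\end{equation}
We will study them with the help of the identity
\begin{equation}\label{eq_W}
W(u-kD)=\frac{(-1)^k}{u}\binom nk\prod_{\substack{-k\leq h\leq n-k\\ h\neq0}}\Bigl(1+\frac u{hD}\Bigr)^{-1},
\end{equation}
which is immediate from the definition of $W$.

\section{Arithmetic properties of the coefficients}\label{sec_arith}

Put $E:=Dd_n$.

\begin{prop}\label{prop_arith}
For all coefficients in \eqref{eq_form}, we have $E^{s+1}r_{i,k}\in\ZZ$ and $E^{s+1}c_{a,k}\in\ZZ$.
\end{prop}

\begin{proof}
We substitute $u=Ev$ in \eqref{eq_res}. By \eqref{eq_W}, the Laurent series of $E\cdot W(Ev-kD)$ at $v=0$ has integer coefficients.

Next we consider $Z$. For $1\leq\nu\leq n$ we have
\[
\binom{Ev}{\nu}=\frac{Ev}{\nu}\prod_{\mu=1}^{\nu-1}\Bigl(\frac{Ev}{\mu}-1\Bigr)\in\ZZ[v].
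\]
Hence $\binom{Ev+b}{n}=\sum_{\nu=0}^n\binom{Ev}{\nu}\binom b{n-\nu}$ lies in $\ZZ[v]$ for every $b\in\ZZ$. Since $Z(x)=x\prod_{h=1}^D\binom{x+hn}{n}$, it follows that $Z(Ev-kD)\in\ZZ[v]$.

If $1\leq a\leq kD$, then $Z(a-kD)=0$. By Gauss's lemma, the primitive polynomial $(Ev-a)/\gcd(E,a)$ then divides $Z(Ev-kD)$ in $\ZZ[v]$. In particular,
\[
E\cdot\frac{Z(Ev-kD)}{Ev-a}\in\ZZ[v].
\]

As $R_j=x^jZ^2W^s$, both functions in \eqref{eq_res} become Laurent series in $v$ with coefficients in $E^{-s-2}\ZZ$. The residue with respect to $u$ is $E$ times the coefficient of $v^{-1}$, which proves the claim.
\end{proof}

We can now define our linear forms by
\[
\Lambda_{n,j}:=E^{s+1}I(R_j),\qquad 0\leq j<2s.
\]
By \eqref{eq_form} and Proposition~\ref{prop_arith}, they are linear forms in the numbers \eqref{eq_numbers} with integer coefficients.

\section{\texorpdfstring{Archimedean growth and $p$-adic decay}{Archimedean growth and p-adic decay}}\label{sec_size}

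\begin{prop}\label{prop_growth}
As $n\to\infty$, the coefficients of the forms $\Lambda_{n,j}$ are bounded in absolute value by $e^{n(\tau_\infty+o(1))}$, where
\[
\tau_\infty:=s+1+s\log2+2D\log D.
\]
\end{prop}

\begin{proof}
Let $0\leq k\leq n$, and let $u$ be a complex number with $|u|=\frac12$. Then $|u-kD+b|\leq|b-kD|+1$ for every $b$. The multinomial bound $(nD)!/n!^D\leq D^{nD}$ therefore gives
\[
|Z(u-kD)|\leq\frac{(kD+1)!\,(nD-kD+1)!}{n!^D}\leq\frac{(nD+2)!}{n!^D}\leq(nD+2)^2D^{nD}.
\]
For integers $h\neq0$ we have $|1+\frac u{hD}|\geq1-\frac1{2|h|}\geq\frac{|h|}{|h|+1}$, so \eqref{eq_W} gives
\[
|W(u-kD)|\leq2\binom nk(k+1)(n-k+1)\leq2^{n+1}(n+1)^2.
\]
Moreover, $|u-kD|^j\leq(nD+1)^{2s}$, $|u^{i-1}|\leq1$ and $|u-a|^{-2}\leq4$. The functions in \eqref{eq_res} have no poles in $0<|u|\leq\frac12$. Cauchy's estimate thus yields
\[
|r_{i,k}|,\ |c_{a,k}|\leq2^{ns}D^{2nD}e^{o(n)},
\]
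uniformly in $i,j,k$ and $a$. Up to sign, each coefficient of $\Lambda_{n,j}$ is $E^{s+1}$ times a sum of at most $(n+1)^2D$ of these numbers. Finally, $E=e^{n+o(n)}$ by the prime number theorem.
\end{proof}

\begin{prop}\label{prop_decay}
We have $|\Lambda_{n,j}|_p\leq m\,e^{-n\tau_p}$, where $\tau_p:=sl\log p$.
\end{prop}

\begin{proof}
By definition,
\[
R_j(x)=D^{ns}\cdot\frac{n!^{s-2D}\,x^j\prod_{b=0}^{nD}(x+b)^2}{A(x)^s}.
\]
Lemma~\ref{lem_bound} applies to the fraction, because $s>2D$ and $A(a)\equiv a^{n+1}\pmod p$. Hence $|\Lambda_{n,j}|_p\leq m|D|_p^{ns}\leq mp^{-lns}$.
\end{proof}

\section{Non-vanishing of the linear forms}\label{sec_nonvan}

The next proposition replaces the computation of $p$-adic valuations in \cite{sprang}.

\begin{prop}\label{prop_one}
The number $1$ is a $\QQ$-linear combination of $\Lambda_{n,0},\dots,\Lambda_{n,2s-1}$.
\end{prop}

\begin{proof}
The polynomial $B:=Z/A$ has degree $n(D-1)$. Its roots are simple, and they are the integers $b$ with $-nD<b<0$ and $D\nmid b$. Since $R_j$ is a non-zero rational multiple of $x^jB^2/A^{s-2}$, it suffices to find $P\in\QQ[x]$ with
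\[
\deg P<2s\qquad\text{and}\qquad I\bigl(PB^2/A^{s-2}\bigr)=1.
\]

Let $T$ be the set of integers $b$ with $-nD<b<D$ and $D\nmid b$. It has $(n+1)(D-1)$ elements. Consider a rational function
\[
G(x)=\frac{Q(x)}{\prod_{k=0}^{n-1}(x+kD)^{s-2}},\qquad Q\in\QQ[x],\quad\deg Q<2(n+1)(D-1).
\]
The denominator has no zeros in $T$, and by Hermite interpolation we may prescribe arbitrary rational values for $Q$ and $Q'$ on $T$. So we can choose $Q$ such that, for all $b\in T$,
\[
G(b)=0,\qquad G'(b)=\begin{cases}1,&\text{if }b\equiv a_0\pmod D,\\0,&\text{otherwise.}\end{cases}
\]
Put $F(x):=G(x+D)-G(x)$. Since $\psi(D)=0$ and $p\nmid a_0$, Lemma~\ref{lem_tel} gives
\[
I(F)=\sum_{a=1}^{D-1}\psi(a)G'(a)=\psi(a_0)=1.
\]

It remains to see that $F$ has the required shape. If $b$ is a root of $B$, then both $b$ and $b+D$ lie in $T$. The prescribed values of $G$ and $G'$ are $D$-periodic, so $F(b)=F'(b)=0$. Hence the polynomial
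\[
A(x)^{s-2}F(x)=x^{s-2}Q(x+D)-(x+nD)^{s-2}Q(x)
\]
equals $PB^2$ for some $P\in\QQ[x]$, and
\[
\deg P<s+2(n+1)(D-1)-2n(D-1)<s+2D<2s.\qedhere
\]
\end{proof}

\section{Proof of the main theorem}

\begin{cor}\label{cor_psi}
Let $\psi$ be as in Notation~\ref{not_psi}. As $s\to\infty$, we have
\[
\dim_\QQ(\QQ+\theta_1\QQ+\dots+\theta_{s-2}\QQ)\geq(1+o(1))\frac{\log s}{1+\log2}.
\]
\end{cor}

\begin{proof}
Let $l$ be the largest integer with $D=mp^l\leq s/(\log s)^2$. For large $s$ we have $l\geq1$ and $s>2D$, as required in Notation~\ref{not_R}. Fix such an $s$. Propositions~\ref{prop_growth}, \ref{prop_decay} and~\ref{prop_one} give conditions (a), (b) and (c) of Theorem~\ref{thm_criterion} for the numbers \eqref{eq_numbers}. So these numbers span a $\QQ$-vector space of dimension at least $\tau_p/\tau_\infty$. Omitting $\psi(1),\dots,\psi(m)$ lowers the dimension by at most $m$. Hence
\[
\dim_\QQ(\QQ+\theta_1\QQ+\dots+\theta_{s-2}\QQ)\geq\frac{sl\log p}{s+1+s\log2+2D\log D}-m.
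\]
Now let $s\to\infty$. Then $m$ stays fixed, $l\log p\sim\log s$, and $D\log D\leq s/\log s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Let $V:=K+\sum_{i=2}^sL_p(i,\chi\omega^{1-i})K$, and let $\psi$ be the function attached to $\chi$ in Section~\ref{sec_int}. By \eqref{eq_theta}, $V$ contains $1,\theta_1,\dots,\theta_{s-2}$. For large $s$, Corollary~\ref{cor_psi} gives
\[
[K:\QQ]\dim_KV=\dim_\QQ V\geq\frac{(1-\epsilon)\log s}{1+\log2}.\qedhere
\]
\end{proof}

\section{\texorpdfstring{The case of $p$-adic Hurwitz zeta values}{The case of p-adic Hurwitz zeta values}}

\begin{proof}[Proof of Theorem~\ref{thm_Hurwitz}]
The hypothesis on $|y|_p$ implies $\omega(y+t)=\omega(y)$ for all $t\in\ZZ$. For $i\geq1$, the definition of $\zeta_p$ in \cite[Def.~11.2.5]{cohen} therefore reads
\[
i\,\omega(y)^{-i}\zeta_p(i+1,y)=\lim_{N\to\infty}\frac1{p^N}\sum_{t=0}^{p^N-1}(y+t)^{-i}.
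\]
Replacing $y$ by $y+1$ changes the right-hand side by the rational number $-iy^{-i-1}$. As $\omega(y)\in K$, we may thus assume $0<y<1$. Write $y=a_0/m$ in lowest terms with $m>0$, so that $p\mid m$ and $p\nmid a_0$. The characteristic function $\psi$ of $a_0+m\ZZ$ satisfies the conditions of Notation~\ref{not_psi}, with
\[
\theta_i=i\,m^{-i-1}\omega(y)^{-i}\zeta_p(i+1,y)\in\zeta_p(i+1,y)K.
\]
The result now follows from Corollary~\ref{cor_psi}, exactly as Theorem~\ref{thm_main} did.
\end{proof}

\section{Proof of the criterion}

\begin{proof}[Proof of Theorem~\ref{thm_criterion}]
Let $\delta$ be the dimension in question. The group $\Gamma:=\xi_1\ZZ+\dots+\xi_q\ZZ$ is free of rank $\delta$ and contains $1$. Fix a basis of $\Gamma$. By (a), the coordinates of the $\Lambda_{n,j}$ in this basis are integers of absolute value at most $e^{n(\tau_\infty+o(1))}$.

For a given large $n$, choose a maximal $\QQ$-linearly independent subfamily $w_1,\dots,w_t$ of the $\Lambda_{n,j}$. Then $t\leq\delta$, and by (c) we can write
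\[
1=\gamma_1w_1+\dots+\gamma_tw_t,\qquad\gamma_1,\dots,\gamma_t\in\QQ.
\]
The coordinate matrix of $w_1,\dots,w_t$ has a non-zero $t\times t$ minor $\Delta\in\ZZ$. Cramer's rule, applied to the corresponding $t$ coordinates of the last equation, shows that $\Delta\gamma_\nu\in\ZZ$ for all $\nu$. Hence $\Delta=\sum_\nu(\Delta\gamma_\nu)w_\nu$ satisfies $|\Delta|_p\leq\max_\nu|w_\nu|_p$. Since $\Delta$ is a non-zero integer, (b) gives
\[
1\leq|\Delta|\cdot|\Delta|_p\leq\delta!\,e^{n(\delta\tau_\infty-\tau_p+o(1))}.
\]
Letting $n\to\infty$, we obtain $\delta\tau_\infty\geq\tau_p$.
\end{proof}

\end{document}
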